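\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{\textbf{On stationary Einstein spacetimes with positive cosmological constant in all dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.}\ }{\hfill$\Box$\par\medskip}
\begin{document}
\maketitle

\begin{abstract}
We prove that a globally hyperbolic, geodesically complete spacetime with a timelike Killing field cannot satisfy $Ric(g)=\lambda g$ with $\lambda>0$, whatever its dimension. No staticity or asymptotic condition is imposed, and the proof allows matter. B.-L. Chen excluded $\lambda>0$, without causality assumptions, in dimension four and in the static case. We also show that his four-dimensional flatness theorem needs only spacelike completeness, that it fails for every $\lambda\geq0$ under timelike and null completeness, and that his static splitting theorem fails for stationary spacetimes of dimension five.
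\end{abstract}

\section{Introduction}

Let $(M,g)$ be a connected Lorentzian manifold of dimension $n+1\geq3$ and signature $(-,+,\cdots,+)$. In the absence of matter, the Einstein field equation reads
\begin{equation}\label{EE}
Ric(g)=\lambda g,
\end{equation}
where $\lambda$ has the sign of the cosmological constant. We call $(M,g)$ stationary if it carries a Killing field $X$ which is timelike everywhere, and static if in addition $X^{\perp}$ is integrable.

Extending work of Lichnerowicz and Anderson \cite{A}, B.-L. Chen \cite{C} proved that a geodesically complete stationary solution of (\ref{EE}) with $\lambda\geq0$ is flat if its dimension is four. He also proved that a geodesically complete static solution with $\lambda\geq0$, of any dimension, is covered by a product of a time line and a Ricci flat manifold; see also Case \cite{Ca}. Each of these theorems makes two assertions: there is no solution with $\lambda>0$, and the solutions with $\lambda=0$ split. In dimension four the proof rests on the twist potential. As Cortier and Minerbe \cite[\S4]{CM} point out, in higher dimensions one has a $2$-form instead, and its Bochner formula involves the full curvature tensor.

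Our main result extends the first assertion to all dimensions, for globally hyperbolic spacetimes.

\begin{thm}\label{t1}
Let $(M,g)$ be a globally hyperbolic, spacelike geodesically complete spacetime of dimension $n+1\geq3$ with a timelike Killing field. If $Ric(g)=\lambda g$, then $\lambda\leq0$.
\end{thm}

Only two consequences of the field equation are used:
\begin{align}
Ric(k,k)&\geq0\quad\text{for all null vectors }k,\label{NEC}\\
Ric(X,X)&\leq\lambda\, g(X,X)\quad\text{for a constant }\lambda>0.\label{REP}
\end{align}

\begin{thm}\label{t2}
Let $(M,g)$ be a globally hyperbolic spacetime of dimension $n+1\geq3$ with a complete timelike Killing field $X$. If (\ref{NEC}) and (\ref{REP}) hold, then every point of $M$ lies on an incomplete geodesic orthogonal to $X$.
\end{thm}

The static patch of de Sitter space satisfies these hypotheses. Minkowski space and the Einstein static universe show that $\lambda=0$ cannot be allowed in (\ref{REP}).

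Theorem \ref{t2} follows from two incompatible spectral estimates. Under its hypotheses $M=\mathbb R\times N$, $X=\partial_t$ and
\begin{equation}\label{met}
g=-u^2(dt+\theta)^2+h,
\end{equation}
where $u>0$, $\theta$ and $h$ are a function, a $1$-form and a Riemannian metric on $N$. Set
\[
v=\log u,\qquad d\mu=u\,dvol_h,\qquad L=\triangle_h+\langle\nabla v,\nabla\,\cdot\,\rangle .
\]
Thus $L$ is the wave operator acting on $t$-independent functions. The bottom of the spectrum of $-L$ is
\[
\sigma_0=\inf\frac{\int_N|\nabla\phi|^2d\mu}{\int_N\phi^2d\mu},
\]
the infimum being over nonzero Lipschitz functions with compact support.

\begin{thm}\label{t3}
Suppose that the metric (\ref{met}) satisfies (\ref{NEC}) and (\ref{REP}), and that $(N,h)$ is complete. Then $\sigma_0\geq2\lambda$.
\end{thm}

\begin{thm}\label{t4}
Suppose that the metric (\ref{met}) is globally hyperbolic and satisfies (\ref{NEC}). Then $\sigma_0=0$.
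\end{thm}

The proof of Theorem \ref{t3} uses the metric $u^2h$. Cortier and Minerbe \cite[\S4]{CM} found that the twist contributes to its Ricci tensor with a good sign. They obtained a Bakry--\'Emery lower bound from this in spacetime dimensions five and six. Minimizing length in such a conformal metric is an idea of Fischer-Colbrie \cite{F}. We avoid a restriction on the dimension by showing that $u^2h$ is incomplete and using the distance to its boundary as a supersolution.

The proof of Theorem \ref{t4} uses the Fermat metric \cite{CJS} and the Raychaudhuri equation. In the static case the resulting comparison inequalities are those of \cite{WY,BF}. In the stationary case we add the inequalities for the future and the past light cone of a point, so that $\theta$ cancels.

Two further results concern the remaining hypotheses in Chen's theorems. The first shows that the splitting assertion does not extend beyond dimension four.

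\begin{thm}\label{t5}
There is a geodesically complete, stationary, Ricci flat Lorentzian metric on the simply connected manifold $\mathbb R^2\times S^3$ which is not a product of a time line and a Riemannian manifold.
\end{thm}

Products with Euclidean spaces give examples in all higher dimensions. The local metric is not new. It is an Ehlers transform of the static Kaluza--Klein bubble; see \cite{BCGT} for solutions of this kind. It has closed timelike curves, which the theorems of \cite{C} permit.

The second result determines which geodesics matter in dimension four.

\begin{thm}\label{t6}
Let $\lambda\geq0$.

i) Every spacelike geodesically complete stationary solution of (\ref{EE}) of dimension four is flat.

ii) There is a non-flat stationary solution of (\ref{EE}) of dimension four which is timelike and null geodesically complete and has no closed causal curves.
\end{thm}

Part i) is a small refinement of the argument in \cite{C}. Part ii) shows that the theorems of Anderson and Chen cannot be turned into statements about causal geodesics without a further hypothesis.

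One would like to have Theorem \ref{t1} in every dimension with no causality assumption. We have neither a proof nor a counterexample. We also do not know whether an example as in Theorem \ref{t6} ii) can be globally hyperbolic.

Section 2 collects the curvature formulas. Section 3 treats completeness and proves Theorem \ref{t6} i). Theorem \ref{t3} is proved in section 4, and Theorems \ref{t4}, \ref{t2} and \ref{t1} in section 5. The examples are constructed in section 6.

\section{Stationary spacetime and its orbit space}

\subsection{A global splitting}

Let $(M,g)$ be globally hyperbolic with a complete timelike Killing field $X$. By \cite{BS} there is a smooth spacelike Cauchy hypersurface $N$. Each orbit of $X$ is an inextendible timelike curve, so it meets $N$ exactly once, and transversally. The flow of $X$ therefore identifies $M$ with $\mathbb R\times N$ and puts $g$ in the form (\ref{met}), with every slice $\{t=const.\}$ a spacelike Cauchy hypersurface. The slices carry the metric $h-u^2\theta^2$, so
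\begin{equation}\label{sub}
|u\theta|_h<1.
\end{equation}
The quantities $u$, $h$ and $d\theta$ on the orbit space do not depend on the chosen hypersurface, and neither does $\sigma_0$. The projection $(M,g)\to(N,h)$ is a semi-Riemannian submersion. Hence the geodesics of $h$ are the projections of the geodesics of $g$ orthogonal to $X$.

\subsection{Ricci curvature}

Norms and derivatives on $N$ refer to $h$ unless we say otherwise. Put
\[
\nu=u^{-1}X,\qquad\Omega=d\theta,\qquad W=\frac{u^2}{4}\Omega_{ij}\Omega^{ij},\qquad Ric_L=Ric(h)-\nabla^2v .
\]
We identify a vector $e$ on $N$ with its lift orthogonal to $X$, and write $Ric$ for $Ric(g)$. The formulas of \cite[\S2.3]{C} (see also \cite[\S4]{CM}) are
\begin{align}
Lv&=-W+Ric(\nu,\nu),\label{r1}\\
Ric_L(e,e)&=e(v)^2-\frac{u^2}{2}|i_e\Omega|^2+Ric(e,e),\label{r2}
\end{align}
and the mixed components $Ric(\nu,e)$ vanish exactly when $u^3\Omega$ is coclosed.

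Assume (\ref{NEC}) and (\ref{REP}), and let $|e|=1$. Adding (\ref{NEC}) for $\nu+e$ and $\nu-e$ gives $Ric(e,e)\geq-Ric(\nu,\nu)\geq\lambda$. Since $\Omega$ is skew, $\frac{u^2}{2}|i_e\Omega|^2\leq W$. Therefore
\begin{equation}\label{ineq}
Lv\leq-W-\lambda,\qquad Ric_L(e,e)\geq e(v)^2-W+\lambda .
\end{equation}

\section{Completeness}

We begin with two standard facts.

\begin{lem}\label{Xc}
On a spacelike geodesically complete spacetime every Killing field $X$ is complete.
\end{lem}
\begin{pf}
Let $\Psi_\tau$ be the local flow of $X$, and suppose that $\Psi_\tau(p)$ is defined for $|\tau|<\epsilon$. For a spacelike $w\in T_pM$ put $F(\tau,s)=\exp(s\,d\Psi_\tau w)$. Along each geodesic $F(\tau,\cdot)$, both $\partial_\tau F$ and $X$ are Jacobi fields, and they have the same value and derivative at $s=0$. They coincide, so the integral curve through $\exp w$ is defined for $|\tau|<\epsilon$. Any two points are joined by a broken spacelike geodesic. Hence one $\epsilon$ works at all points, and $X$ is complete.
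\end{pf}

\begin{lem}\label{ray}
On a connected incomplete Riemannian manifold, let $d(x)$ be the distance from $x$ to the set of points added in the metric completion. Then $0<d(x)<\infty$, and the closed balls about $x$ of radius less than $d(x)$ are compact. There is a unit speed geodesic $\gamma$, defined on $[0,d(x))$ with $\gamma(0)=x$, which leaves every compact set and satisfies $d(\gamma(s))=d(x)-s$. In particular $\gamma$ is minimizing.
\end{lem}
\begin{pf}
Let $a<\infty$ be the radius of the largest open ball about $0$ on which $\exp_x$ is defined. By the proof of the Hopf--Rinow theorem, closed balls about $x$ of smaller radius are compact, so $d(x)\geq a$. The domain of $\exp_x$ is open, so some unit speed geodesic $\gamma$ from $x$ cannot be extended to $s=a$. It converges to an added point, so $d(\gamma(s))\leq a-s$. Since $d$ is $1$-Lipschitz, both inequalities are equalities.
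\end{pf}

\begin{pf}[Proof of Theorem \ref{t6} i)]
Following \cite{C}, consider the $X$-invariant Riemannian metric
\begin{equation}\label{hat}
\hat g=g+2u^{-2}X^{\flat}\otimes X^{\flat},\qquad u^2=-g(X,X).
\end{equation}
The metrics $g$ and $\hat g$ have the same geodesics orthogonal to $X$, since locally these are the horizontal lifts of the geodesics of $h$. By Lemma \ref{Xc}, the flow $\Psi_\tau$ of $X$ is globally defined.

Suppose that $\hat g$ is incomplete, and let $\gamma:[0,a)\to M$ be the $\hat g$-geodesic given by Lemma \ref{ray}. By spacelike completeness, $\gamma$ is not orthogonal to $X$. Define $\tau(s)$ by $\tau(0)=0$ and $\tau'=u^{-2}\hat g(\dot\gamma,X)$. The velocity of the curve $\Psi_{-\tau(s)}\gamma(s)$ is a translate of the part of $\dot\gamma$ orthogonal to $X$. This curve has length less than $a$, so it stays in a compact set. As $u$ is invariant under the flow, $|\tau'|\leq u^{-1}$ is bounded. Hence $\gamma$ stays in a compact set too, a contradiction.

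So $\hat g$ is complete. By \cite[Theorem 1.3]{C}, a stationary solution of (\ref{EE}) in dimension four with $\lambda\geq0$ satisfies $|Rm(g)|_{\hat g}\leq Ca^{-2}$ at the center of any relatively compact $\hat g$-ball of radius $a$, where $C$ is universal. Now let $a\to\infty$.
\end{pf}

\section{A lower bound for the spectrum}

In this section $(N,h)$ is complete, (\ref{ineq}) holds with $\lambda>0$, and $\tilde h=u^2h$.

\subsection{A Riccati inequality}

A distance function $\rho$ of $\tilde h$ satisfies $|\nabla\rho|=u$.

\begin{lem}\label{ric}
Let $\rho$ be a smooth function on an open subset of $N$ with $|\nabla\rho|=u$. Put $e=u^{-1}\nabla\rho$ and $y=L\rho$. Then
\begin{equation}\label{Ricc}
e(y)\leq-2\lambda u-\frac{(y-2e(u))^2}{(n-1)u}.
\end{equation}
\end{lem}
\begin{pf}
The Bochner formula for $L$ gives
\begin{equation}\label{Boc}
u^2(Lv+2|\nabla v|^2)=\tfrac12L|\nabla\rho|^2=|\nabla^2\rho|^2+u\,e(y)+u^2Ric_L(e,e).
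\end{equation}
Differentiating $|\nabla\rho|=u$, we get $\nabla^2\rho(e,\cdot)=du$. The trace of $\nabla^2\rho$ over $e^\perp$ is therefore $\triangle\rho-e(u)=y-2e(u)$, and
\[
|\nabla^2\rho|^2\geq u^2\big(2|\nabla v|^2-e(v)^2\big)+\frac{(y-2e(u))^2}{n-1}.
\]
Insert this and (\ref{ineq}) into (\ref{Boc}). The terms $W$, $|\nabla v|^2$ and $e(v)^2$ cancel, and (\ref{Ricc}) remains.
\end{pf}

\begin{lem}\label{inc}
The metric $\tilde h$ is incomplete.
\end{lem}
\begin{pf}
Suppose that it is complete, and let $\rho$ be the $\tilde h$-distance from a point. Along a minimizing geodesic from this point, before the cut locus, (\ref{Ricc}) gives $\frac{d}{d\rho}L\rho\leq-2\lambda$. Since $L\rho$ is bounded on a small geodesic sphere, there is $b>1$ such that $L\rho\leq-1$ on $\{\rho>b-1\}$ off the cut locus. The cut locus has measure zero and $\rho$ is locally semiconcave on $\{\rho>0\}$. So the inequality holds on $\{\rho>b-1\}$ in the sense of distributions.

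For $a>b+1$, let $\chi$ be the continuous piecewise linear function which vanishes outside $[b,a+1]$ and equals $1$ on $[b+1,a]$. Then
\[
\int_N\chi(\rho)\,d\mu\leq\int_N\chi'(\rho)u^2d\mu\leq\int_{\{b\leq\rho\leq b+1\}}u^2d\mu .
\]
Letting $a\to\infty$ shows that $\mu(N)<\infty$.

Next multiply $Lv\leq-\lambda$ by $u^{-2}\phi^2$, where $\phi$ is Lipschitz with compact support. Integration by parts gives
\[
\lambda\int_Nu^{-2}\phi^2d\mu\leq\int_Nu^{-2}\big(2\phi\langle\nabla\phi,\nabla v\rangle-2\phi^2|\nabla v|^2\big)d\mu
\leq\frac12\int_Nu^{-2}|\nabla\phi|^2d\mu .
\]
For $\phi=\max\{1-\rho/a,0\}$ the right side is at most $\mu(N)/(2a^2)$. The left side is positive and nondecreasing in $a$. This is a contradiction for large $a$.
\end{pf}

\subsection{The distance to the boundary}

Let $d:N\to(0,\infty)$ be the function of Lemma \ref{ray} for the metric $\tilde h$.

\begin{lem}\label{sup}
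For every $x\in N$ and $\epsilon>0$ there is a smooth function $\bar d$ near $x$ such that
\[
\bar d\geq d,\qquad\bar d(x)=d(x),\qquad L\bar d(x)\leq-2\lambda d(x)+\epsilon .
\]
\end{lem}
\begin{pf}
Let $\gamma$ be the $\tilde h$-geodesic from $x$ given by Lemma \ref{ray}. It leaves every compact set and $h$ is complete, so its $h$-length is infinite. Parametrize it by $h$-arclength $s\in[0,\infty)$ and write $u(s)=u(\gamma(s))$. Then
\begin{equation}\label{len}
\int_0^\infty u(s)\,ds=d(x).
\end{equation}

Fix $S>0$. Since $\gamma$ minimizes beyond $\gamma(S)$, no point $\gamma(s)$ with $0\leq s<S$ is conjugate to $\gamma(S)$. The $\tilde h$-exponential map at $\gamma(S)$ is therefore a diffeomorphism from a neighborhood of the corresponding segment onto a neighborhood of $\gamma([0,S])$. On that neighborhood put $\rho_S=|\exp_{\gamma(S)}^{-1}|_{\tilde h}$. Away from $\gamma(S)$ this function is smooth, and $|\nabla\rho_S|=u$ by the Gauss lemma. The function
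\[
d_S=\rho_S+d(\gamma(S))
\]
satisfies $d_S\geq d$ by the triangle inequality, and $d_S(x)=d(x)$.

Put $y_S(s)=L\rho_S(\gamma(s))$ for $0\leq s<S$. Lemma \ref{ric}, with $e=-\dot\gamma$, gives
\begin{equation}\label{ode}
\dot y_S\geq2\lambda u+\frac{(y_S+2\dot u)^2}{(n-1)u}.
\end{equation}
We claim that for each fixed $s_0\geq0$,
\begin{equation}\label{claim}
\limsup_{S\to\infty}y_S(s_0)\leq0 .
\end{equation}
Suppose that $y_S(s_0)>0$. Then $y=y_S$ is positive and increasing on $[s_0,S)$. By (\ref{ode}) and the inequality $A^2/u\geq2A-u$,
\[
(n-1)\frac{\dot y}{y^2}\geq\frac1u\Big(1+\frac{2\dot u}{y}\Big)^2\geq2+\frac{4\dot u}{y}-u .
\]
Consequently
\[
\frac{d}{ds}\,\frac{n-1+4u}{y}=-(n-1)\frac{\dot y}{y^2}+\frac{4\dot u}{y}-\frac{4u\dot y}{y^2}\leq u-2 .
\]
The function being differentiated is positive. Integrating over $[s_0,S)$ and using (\ref{len}), we find
\[
\frac{n-1+4u(s_0)}{y_S(s_0)}\geq2(S-s_0)-d(x).
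\]
This proves (\ref{claim}).

By (\ref{ode}) we also have $y_S(0)\leq y_S(s_0)-2\lambda\int_0^{s_0}u\,ds$. Let first $S\to\infty$ and then $s_0\to\infty$. From (\ref{claim}) and (\ref{len}) we get $\limsup_{S\to\infty}y_S(0)\leq-2\lambda d(x)$. So we may take $\bar d=d_S$ with $S$ large.
\end{pf}

\begin{pf}[Proof of Theorem \ref{t3}]
By Lemma \ref{inc}, $N$ is not compact. Let $D$ be a connected, relatively compact domain with smooth boundary. Let $\phi>0$ be the first Dirichlet eigenfunction of $-L$ on $D$, with eigenvalue $\sigma(D)$. The function $\phi/d$ attains its maximum $m>0$ at an interior point $x$. With $\bar d$ as in Lemma \ref{sup}, the function $\phi-m\bar d$ has a local maximum at $x$. Hence
\[
-\sigma(D)\phi(x)=L\phi(x)\leq mL\bar d(x)\leq-2\lambda\phi(x)+m\epsilon .
\]
Letting $\epsilon\to0$ gives $\sigma(D)\geq2\lambda$. Such domains exhaust $N$, so $\sigma_0\geq2\lambda$.
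\end{pf}

\section{Globally hyperbolic spacetimes}

In this section $g$ is globally hyperbolic and satisfies (\ref{NEC}). We use the splitting of section 2.1. The metric $h$ need not be complete.

\subsection{The two light cones}

By (\ref{sub}),
\[
F_\pm(w)=u^{-1}|w|\mp\theta(w)
\]
are Finsler metrics of Randers type on $N$, each the reverse of the other. A curve $(t(s),x(s))$ is null and future directed exactly when $\dot t=F_+(\dot x)$. Because the slices are Cauchy hypersurfaces, $F_+$ and $F_-$ are forward complete \cite[\S4]{CJS}. Indeed, a divergent curve of finite length would lift to a null curve which is inextendible in one direction while $t$ stays bounded.

Fix $x_0\in N$, and let $r_\pm$ be the $F_\pm$-distance from $x_0$. We use the usual properties of forward complete Finsler metrics \cite[Chapters 6 and 8]{BCS}. The function $r_\pm$ is proper and locally Lipschitz. The cut locus $Cut_\pm$ of $x_0$ is closed and has measure zero. On the complement $U_\pm$ of $Cut_\pm\cup\{x_0\}$, the function $r_\pm$ is smooth and the minimizing geodesics from $x_0$ give polar coordinates.

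Define vector fields on $U_\pm$ by
\[
Y_\pm=(dr_\pm\pm\theta)^\sharp .
\]
Let $e$ be the $h$-unit tangent of the minimizing $F_\pm$-geodesics from $x_0$. The first variation formula gives $dr_\pm=u^{-1}e^\flat\mp\theta$, so $Y_\pm=u^{-1}e$. Moreover
\begin{equation}\label{sum}
Y_++Y_-=\nabla R\quad\text{almost everywhere, where }R=r_++r_- .
\end{equation}
Thus $R(x)$ is the time which light needs to travel from $x_0$ to $x$ and back. Let $\Theta_\pm$ be the divergence of $Y_\pm$ with respect to $\mu$.

\begin{lem}\label{Ray}
On $U_\pm$ we have $Y_\pm(\Theta_\pm)\leq-\Theta_\pm^2/(n-1)$.
\end{lem}
\begin{pf}
Replacing $(t,\theta)$ by $(-t,-\theta)$ exchanges the two signs, so we treat only the upper one. Put $f=r_+-t$ on $\mathbb R\times U_+$, and let $D$ be the connection of $g$. Since $df=Y_+^\flat-(dt+\theta)$, the $g$-gradient of $f$ is $k=Y_++u^{-2}X$. This field is null and independent of $t$. The volume measure of $g$ is $dt\,d\mu$, so $\Box f=\mathrm{div}_gk=\Theta_+$. The Bochner formula for $g$ now reads
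\[
0=\tfrac12\Box\, g(k,k)=g(D^2f,D^2f)+Y_+(\Theta_+)+Ric(k,k).
\]
The symmetric form $D^2f$ has $k$ in its kernel. Its trace and its squared norm therefore equal those of the induced form on $k^\perp/\mathbb Rk$, which is a Euclidean space of dimension $n-1$. Hence $g(D^2f,D^2f)\geq\Theta_+^2/(n-1)$, and (\ref{NEC}) finishes the proof.
\end{pf}

Fix $\delta>0$ so small that the balls $\{r_\pm\leq\delta\}$ are disjoint from $Cut_\pm$. All $L^p$ norms below refer to $\mu$.

\begin{lem}\label{parts}
There is a constant $C$ with the following property. If $\zeta\geq0$ is Lipschitz, has compact support, and is constant on $\{r_\pm\leq\delta\}$, then
\[
-\int_N\langle Y_\pm,\nabla\zeta^n\rangle\,d\mu\leq C\|\zeta\|_{n+1}^n .
\]
\end{lem}
\begin{pf}
We drop the signs. The flow of $Y$, started on the compact hypersurface $\Sigma=\{r=\delta\}$, identifies $U'=U\cap\{r>\delta\}$ with a set
\[
\{(\xi,s):\ \xi\in\Sigma,\ 0<s<c(\xi)\},\qquad 0<c(\xi)\leq\infty .
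\]
In these coordinates $Y=\partial_s$ and $d\mu=J(\xi,s)\,ds\,d\xi$. Here $d\xi$ is a finite smooth measure on $\Sigma$, chosen so that $J(\xi,0)=1$, and $\partial_sJ=\Theta J$.

Choose $b>0$ with $\Theta\leq(n-1)/b$ on $\Sigma$. Lemma \ref{Ray} gives
\[
\Theta\leq\frac{n-1}{s+b},\qquad J\leq\Big(\frac{s+b}{b}\Big)^{n-1}.
\]
So $\Theta^+=\max\{\Theta,0\}$ satisfies
\begin{equation}\label{Lq}
\int_{U'}(\Theta^+)^{n+1}d\mu\leq C\int_0^\infty\frac{ds}{(s+b)^2}<\infty .
\end{equation}
For $s_1<c(\xi)$, we integrate by parts and discard the boundary term at $s_1$, which is nonpositive:
\[
-\int_0^{s_1}\partial_s(\zeta^n)J\,ds\leq\zeta(x_0)^n+\int_0^{s_1}\zeta^n\Theta^+J\,ds .
\]
The function $\langle Y,\nabla\zeta^n\rangle$ is bounded, has compact support, and vanishes almost everywhere outside $U'$. We may therefore let $s_1\to c(\xi)$ for almost every $\xi$, and integrate over $\Sigma$. This yields
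\[
-\int_N\langle Y,\nabla\zeta^n\rangle\,d\mu\leq C\zeta(x_0)^n+\int_{U'}\zeta^n\Theta^+d\mu .
\]
The last term is at most $C\|\zeta\|^n_{n+1}$ by (\ref{Lq}) and H\"older's inequality. Finally, $\zeta(x_0)\leq C\|\zeta\|_{n+1}$ because $\zeta$ is constant on a fixed ball about $x_0$.
\end{pf}

\subsection{Proofs of the main theorems}

\begin{pf}[Proof of Theorem \ref{t4}]
Choose $a_0$ such that $R\leq a_0$ on both balls $\{r_\pm\leq\delta\}$. For $a>0$ put
\[
\zeta=\min\big\{a,\ \max\{a+a_0-R,0\}\big\}.
\]
This function equals $a$ on both balls, and it has compact support because $R$ is proper. Almost everywhere $\langle\nabla R,\nabla\zeta\rangle=-|\nabla\zeta|^2$. Adding the two inequalities of Lemma \ref{parts} and using (\ref{sum}), we obtain
\[
n\int_N\zeta^{n-1}|\nabla\zeta|^2d\mu\leq2C\|\zeta\|_{n+1}^n .
\]
For $\phi=\zeta^{(n+1)/2}$ it follows that
\[
\sigma_0\leq\frac{\int_N|\nabla\phi|^2d\mu}{\int_N\phi^2d\mu}\leq\frac{C'}{\|\zeta\|_{n+1}}\leq\frac{C''}{a},
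\]
with constants independent of $a$. Now let $a\to\infty$.
\end{pf}

\begin{pf}[Proof of Theorems \ref{t2} and \ref{t1}]
Under the hypotheses of Theorem \ref{t2}, Theorem \ref{t4} gives $\sigma_0=0$. By Theorem \ref{t3}, $(N,h)$ is then incomplete. By the Hopf--Rinow theorem, an incomplete $h$-geodesic issues from every point of $N$. Its horizontal lifts are incomplete geodesics orthogonal to $X$. This proves Theorem \ref{t2}.

In Theorem \ref{t1} the Killing field is complete by Lemma \ref{Xc}. If $\lambda>0$, then (\ref{EE}) implies (\ref{NEC}) and (\ref{REP}), and Theorem \ref{t2} produces an incomplete spacelike geodesic.
\end{pf}

\begin{rem}\rm
Condition (\ref{NEC}) cannot be dropped from Theorem \ref{t2}. On hyperbolic space $(N,h)$, for $0<\lambda\leq(n-1)^2/4$, there is a bounded positive solution of $\triangle u=-\lambda u$. The metric $-u^2dt^2+h$ is globally hyperbolic and satisfies (\ref{REP}). Global hyperbolicity cannot be dropped from Theorem \ref{t4}, since $\sigma_0>0$ on anti-de Sitter space.
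\end{rem}

\section{Examples}

\subsection{A 5-d stationary vacuum spacetime}

\begin{pf}[Proof of Theorem \ref{t5}]
Put $V=1-1/r$ and $P=1+V$ for $r\geq1$. Let $z$ have period $4\pi$, so that $h_0=Vdz^2+V^{-1}dr^2+r^2g_{S^2}$ is the complete Riemannian Schwarzschild metric on $N=\mathbb R^2\times S^2$. The function $r$ is smooth on $N$. Hence
\[
h=Vdz^2+P\big(V^{-1}dr^2+r^2g_{S^2}\big)=h_0+dr^2+Vr^2g_{S^2}
\]
is smooth and complete. Let $\eta$ be the connection form of the Hopf fibration $S^3\to S^2$, scaled so that $d\eta$ is the area form of the unit sphere. On $M=\mathbb R^2\times S^3$ put
\[
g=-P^{-1}\eta^2+h .
\]
The generator $X$ of the Hopf action with $\eta(X)=1$ is a timelike Killing field. Locally $g$ has the form (\ref{met}), with $u^2=P^{-1}$ and $W=(2P^3r^4)^{-1}$.

We check that $Ric=0$ on the dense set $\{r>1\}$. The Hodge dual of $u^3\Omega$ is a function of $r$ times $dr\wedge dz$, so the mixed components vanish. For functions of $r$ we have $Lf=(Pr^2)^{-1}(r^2Vf')'$, which gives
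\begin{equation}\label{five}
Lv=-W,\qquad L\log\sqrt V=0,\qquad L\log(r\sqrt P)=\frac1{Pr^2}+W .
\end{equation}
The first identity and (\ref{r1}) give $Ric(\nu,\nu)=0$. By the formulas for warped products, $Ric_L$ is diagonal. Its eigenvalue along $\partial_z$ is $-L\log\sqrt V=0$, and along $S^2$ it is $(Pr^2)^{-1}-L\log(r\sqrt P)=-W$. By (\ref{r2}), $Ric$ vanishes in these directions.

It remains to treat $e=\sqrt{V/P}\,\partial_r$. Let $\ell_0,\dots,\ell_3$ be the logarithmic derivatives along $e$ of $u$, $\sqrt V$, $r\sqrt P$, $r\sqrt P$, and put $\ell=\sum\ell_i$. By (\ref{r2}), $Ric(e,e)=-e(\ell)-\sum\ell_i^2$. From (\ref{five}) we get $e(\ell)+\ell^2=2(Pr^2)^{-1}+W$. Directly,
\[
\ell^2-\sum\ell_i^2=\frac2P\Big(\frac1{4P^2r^4}+\frac1{r^3}+\frac V{r^2}\Big)=\frac2{Pr^2}+W .
\]
So $Ric(e,e)=0$.

The metric $\hat g$ of (\ref{hat}) is complete, because $h$ is complete and the fibers are compact. Along a $g$-geodesic $\gamma$, both $g(\dot\gamma,\dot\gamma)$ and $g(\dot\gamma,X)$ are constant. Since $u^{-2}\leq2$, the speed $|\dot\gamma|_{\hat g}$ is bounded. Hence $g$ is geodesically complete. The Hopf circles are closed timelike curves, so $g$ is not a product of a time line and a Riemannian manifold.
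\end{pf}

\subsection{4-d causally complete spacetimes}

We place a stationary wave, of the type considered in \cite{GV}, over a branched covering of a surface. The wave will repel all causal geodesics from the singularities.

\medskip
\begin{pf}[Proof of Theorem \ref{t6} ii)]
By scaling we may assume that $\lambda=0$ or $\lambda=3$.

\emph{Step 1: the background.} If $\lambda=0$, let $(B,g_B)$ be a flat $2$-torus and put $r\equiv1$. If $\lambda=3$, put
\[
g_B=Q^{-1}dr^2+Q\,d\varphi^2,\qquad Q=r^{-1}-r^2,\qquad0<r\leq1,
\]
where $\varphi$ has period $4\pi/3$. As $Q'(1)=-3$, this is a smooth metric on an open disc $B$ with center $r=1$. In both cases
\[
g_0=2r^2dt\,dz+g_B
\]
satisfies $Ric(g_0)=\lambda g_0$. For $\lambda=3$ it is the planar Schwarzschild--de Sitter metric after a double Wick rotation.

Let $\mathcal L=r^{-2}\mathrm{div}_B(r^2\nabla\,\cdot\,)$. If $H$ is a function on an open subset of $B$ with $\mathcal LH=0$, then
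\begin{equation}\label{wave}
g=r^2(2dt\,dz-Hdt^2)+g_B
\end{equation}
also satisfies $Ric(g)=\lambda g$. To see this, let $G$ be the Gram matrix of $\partial_t,\partial_z$. Then $\sqrt{|\det G|}=r^2$ and
\[
G^{-1}dG=2\,d\log r\cdot I-\begin{pmatrix}0&0\\ dH&0\end{pmatrix}.
\]
The Ricci tensor is block diagonal. On the span of $\partial_t,\partial_z$ the Ricci endomorphism is $-\frac12r^{-2}\mathrm{div}_B(r^2G^{-1}\nabla G)$. On $B$ the Ricci tensor is
\[
Ric(g_B)-\nabla^2\log r^2-\tfrac14\mathrm{tr}\,(G^{-1}dG\otimes G^{-1}dG).
\]
When $\mathcal LH=0$, both expressions are the same as for $H=0$.

\emph{Step 2: a covering.} Remove two points from $B$. The remaining surface $B_0$ is diffeomorphic to a torus with two punctures or a sphere with three punctures. In the second case one puncture is the end $r\to0$. Filling each puncture with a cone point of order $4$ gives a closed orbifold of negative Euler characteristic. It is $\mathbb H^2/\Gamma$ for a cocompact Fuchsian group $\Gamma$.

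Let $\Sigma\subset\mathbb H^2$ be the preimage of $B_0$. It is the complement of a discrete set $\{q_1,q_2,\dots\}$, and $\Sigma\to B_0$ is a normal covering with group $\Gamma$. We lift $g_B$, $r$ and $\mathcal L$ to $\Sigma$. Small punctured discs about the punctures of $B_0$ lift to disjoint punctured discs $E_j$ about the points $q_j$. Each $E_j$ is a $4$-fold cover of its image.

The operator $\mathcal L$ has a positive Green function on $\Sigma$, by the following standard argument (cf.\ \cite{LS}). Fix a relatively compact disc $K\subset\Sigma$ and a finite generating set $A$ of $\Gamma$. For $\phi\in C_c^\infty(\Sigma)$ and $\alpha\in\Gamma$, let $\phi_\alpha$ be the mean of $\phi$ over $\alpha K$. Then
\[
\sum_{\alpha\in\Gamma}\phi_\alpha^2\leq C\sum_{\alpha\in\Gamma,\ \beta\in A}(\phi_{\alpha\beta}-\phi_\alpha)^2\leq C'\int_\Sigma|\nabla\phi|^2r^2dvol_{g_B}.
\]
The first inequality holds because $\Gamma$ is not amenable. The second is the Poincar\'e inequality on the translates of one connected, relatively compact smooth domain containing $K$ and all $\beta K$ with $\beta\in A$. Hence $K$ has positive capacity. So the minimal Green operator $\mathcal G$ exists, with $\mathcal L\mathcal Gf=-f$. By the maximum principle, $\mathcal Gf$ is bounded for each $f\in C_c^\infty(\Sigma)$.

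\emph{Step 3: the wave.} On each $E_j$ there is a solution $\psi_j$ of $\mathcal L\psi_j=0$ which tends to $+\infty$ at $q_j$. Over a removed point of $B$ we lift a local Green function with that pole. Over the end $r\to0$ we take a function of $r$ with $r^2Q\psi_j'=-1$, which behaves like $-\log r$.

Let $\chi_j$ be a cutoff function supported in $E_j$ and equal to $1$ near $q_j$. Then $\mathcal L(\chi_j\psi_j)$ has compact support in $\Sigma$. For a large constant $C_j$, the function
\[
H_j=\chi_j\psi_j+\mathcal G\mathcal L(\chi_j\psi_j)+C_j
\]
is positive, satisfies $\mathcal LH_j=0$, and tends to $+\infty$ at $q_j$. Fix $o\in\Sigma$. By the Harnack inequality,
\[
H=\sum_{j\geq1}2^{-j}H_j/H_j(o)
\]
converges to a positive solution of $\mathcal LH=0$ on $\Sigma$. It tends to $+\infty$ at every $q_j$.

Let $g$ be the metric (\ref{wave}) on $M=\mathbb R^2\times\Sigma$. It solves (\ref{EE}), and the Killing field $\partial_t$ is timelike because $H>0$. If $\lambda=3$, it is clearly not flat. If $\lambda=0$, its curvature components $R_{titj}$ are $\pm\frac12\nabla_i\nabla_jH$. They do not vanish identically, since otherwise $|\nabla H|$ would be constant and $H$ would be bounded near $q_j$.

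The gradient of $t$ is the null field $r^{-2}\partial_z$. So $t$ is monotone along causal curves, and it is constant only along the lines in the $z$-direction. Hence there are no closed causal curves.

\emph{Step 4: causal geodesics.} Let $(t(s),z(s),x(s))$, $0\leq s<b<\infty$, be a causal geodesic. The quantities
\[
p=r^2\dot t,\qquad E=r^2(\dot z-H\dot t)
\]
are constant, and causality means that
\begin{equation}\label{en}
r^2|\dot x|_{g_B}^2+p^2H\leq-2pE .
\end{equation}
If $p=0$, then $x$ is constant. If $p\neq0$, then $H$ is bounded along $x$, and $x$ has finite length for the metric $r^2g_B$.

Choose a $\Gamma$-invariant family of smaller punctured discs $E_j'\subset E_j$. The group $\Gamma$ acts cocompactly on the complement of their union, so there $r^2g_B$ is uniformly equivalent to the hyperbolic metric. In particular, each passage from some $E_j'$ to the outer boundary of $E_j$ has length bounded below by a positive constant. The curve $x$ can make only finitely many such passages. Since each $E_j$ has finite hyperbolic diameter, $x$ stays in a bounded subset of $\mathbb H^2$.

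The closure of this subset contains only finitely many $q_j$, and the bound on $H$ keeps $x$ away from each of them. Thus $x$ stays in a compact subset of $\Sigma$. By (\ref{en}) and the two conservation laws, $\dot x$, $\dot t$ and $\dot z$ are bounded. The geodesic therefore extends beyond $s=b$.
\end{pf}

\end{document}
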